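\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage[all]{xy}
\usepackage{hyperref}

\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\cdim}{cd}
\DeclareMathOperator{\trdeg}{tr.deg}
\DeclareMathOperator{\dimtrg}{dim.trg}
\newcommand{\sHom}{\mathscr{H}\!om}
\newcommand{\dotimes}{\otimes^{\mathbb L}}
\newcommand{\OO}{\mathcal O}
\newcommand{\et}{{\mathrm{\acute{e}t}}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\ol}{\overline}
\renewcommand{\theenumi}{\roman{enumi}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
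\newtheorem{remark}[theorem]{Remark}

\title{A short construction of the six operations for diamonds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Scholze's six functor formalism for the \'etale cohomology of diamonds and small v-stacks. It needs neither descent of \'etale morphisms, nor the quasi-pro-\'etale site, nor constructible sheaves. The main point is that the cohomology of a canonical compactification $\ol Y$ is the cohomology of a finitary sheaf on $Y$, and so can be studied at one geometric point of $Y$ at a time.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The purpose of this note is to give a short proof of the main theorem of Scholze's paper \cite{ECoD}. That theorem provides six operations on the \'etale derived categories of diamonds and small v-stacks, extending the theory of Huber, \cite{Huber}, for noetherian adic spaces.

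Fix a prime $p$, and a commutative ring $\Lambda$ killed by an integer $n$ prime to $p$. By an \emph{affinoid} we mean an affinoid perfectoid space of characteristic $p$. Finite jointly surjective families define the v-topology on affinoids, and its sheaves are the v-sheaves on the category $\Perf$ of all perfectoid spaces of characteristic $p$. The theory starts from \cite[Theorem 1.2]{ECoD}, which we reprove along the way.

\begin{theorem}\label{thm:vdescent} Every object of $\Perf$ is a v-sheaf. If $S=\Spa(R,R^+)$ is an affinoid, then $R\Gamma(S_v,\OO)=R$ and $H^0(S_v,\OO^+)=R^+$, and $H^i(S_v,\OO^+)$ is almost zero for $i>0$.
\end{theorem}

For a small v-stack $X$, let $X_v$ be the site of affinoids over $X$.\footnote{As in \cite[Section 4]{ECoD}, one fixes a large strong limit cardinal $\kappa$ of uncountable cofinality and considers only affinoids of cardinality less than $\kappa$. The index set and the terms of a cofiltered system are bounded by a single cardinal less than $\kappa$. All our constructions respect these bounds. The category $D_\et(X,\Lambda)$ does not depend on $\kappa$, as it is a limit of left-completed categories $D(S_\et,\Lambda)$ along a hypercover.} Derived categories are regarded as stable $\infty$-categories.

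\begin{definition}\label{def:Det} A complex $A\in D(X_v,\Lambda)$ is \'etale if for every affinoid $S\to X$, the cohomology sheaves of $A|_S$ are pulled back from $S_\et$. These complexes form the full subcategory $D_\et(X,\Lambda)$.
\end{definition}

This is the category of \cite[Definition 1.7]{ECoD}, cf.~Remark~\ref{rem:samecategory}. We call a map of small v-stacks \emph{eligible} if it is compactifiable, representable in locally spatial diamonds, and locally of finite $\dimtrg$. These conditions are recalled where they are used. The main theorem reads as follows.

\begin{theorem}[Scholze]\label{thm:main} Let $f: Y\to X$ be a map of small v-stacks, and let $A,B\in D_\et(X,\Lambda)$ and $M\in D_\et(Y,\Lambda)$.
\begin{enumerate}
\item Being \'etale is a v-local condition, preserved by tensor products and pullbacks. On \'etale complexes, these operations have right adjoints $R\sHom$ and $Rf_\ast$, and
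\begin{align*}
f^\ast A\dotimes f^\ast B&\cong f^\ast(A\dotimes B)\ ,\\
Rf_\ast R\sHom(f^\ast A,M)&\cong R\sHom(A,Rf_\ast M)\ .
\end{align*}
\item For eligible $f$, there is a functor $Rf_!: D_\et(Y,\Lambda)\to D_\et(X,\Lambda)$, compatible with composition, with a right adjoint $Rf^!$. If $f$ is also quasicompact, with canonical compactification $f=\pi\circ j$, then $Rf_!=R\pi_\ast j_!$. For all eligible $f$,
\begin{align*}
Rf_!(M\dotimes f^\ast A)&\cong Rf_!M\dotimes A\ ,\\
R\sHom(Rf_!M,B)&\cong Rf_\ast R\sHom(M,Rf^!B)\ ,\\
Rf^!R\sHom(A,B)&\cong R\sHom(f^\ast A,Rf^!B)\ .
\end{align*}
\item Let $g: X'\to X$ be a map of small v-stacks, and let $f'$ and $\tilde g$ be the projections from $Y\times_X X'$ to $X'$ and $Y$. Then
\begin{align*}
g^\ast Rf_\ast M&\cong Rf'_\ast\tilde g^\ast M&&\text{if $f$ is qcqs and $M\in D^+_\et(Y,\Lambda)$,}\\
g^\ast Rf_!M&\cong Rf'_!\tilde g^\ast M&&\text{if $f$ is eligible,}\\
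Rg^!Rf_\ast M&\cong Rf'_\ast R\tilde g^!M&&\text{if $g$ is eligible.}
\end{align*}
\end{enumerate}
\end{theorem}

The formulas are those of \cite[Theorems 1.8 and 1.9]{ECoD}, under the same hypotheses and for the same functors. We use the definitions of \cite{ECoD}, but none of its results. The geometric inputs are older: the basic theory of perfectoid spaces, one base change theorem of Huber, proper base change for schemes, and Scheiderer's bound for spectral spaces. We do not treat the other topics of \cite{ECoD}, such as the small \'etale site of a diamond, cohomological smoothness, and biduality.

Here is an outline of the argument. A bounded below complex of sheaves is \emph{finitary} if it takes cofiltered limits of affinoids to colimits. A finitary complex that vanishes on geometric points is zero, and most of the proof consists of applications of this remark. It shows first that for finitary complexes, \'etale descent implies v-descent. This gives both Theorem~\ref{thm:vdescent} and the comparison of \'etale and v-cohomology. Next, it shows that a finitary complex is \'etale as soon as it is invariant under extensions of geometric points, and base change for qcqs maps follows.

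The substance of the theorem lies in two facts about the canonical compactification $\ol Y$, namely proper base change and finite cohomological dimension. For the second, the difficulty in \cite[Theorem 22.5]{ECoD} is that one cannot assume $\ol Y$ to be spatial. There, $\ol Y$ is mapped to its maximal Hausdorff quotient, this map is shown to be spatial, and spatial diamonds are handled by a d\'evissage of constructible sheaves. This rests on the structure theory of diamonds and on a comparison of three sites, \cite[Sections 9--14, 20, 21]{ECoD}. The later constructions of Gulotta--Hansen--Weinstein, \cite{GHW}, and Mann, \cite{Mann}, build on these results; cf.~\cite[Proposition 3.7]{GHW}. We observe instead that for a bounded below \'etale complex $A$ on $\ol Y$, the rule
\[
T\mapsto R\Gamma(\ol T,A)
\]
is a finitary complex \emph{on $Y$}. Both facts then become statements about its stalks, and only the topology of $Y$ matters, which is spatial by hypothesis. This step, which we have not seen elsewhere, makes the structure theory unnecessary.

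Several other ideas are borrowed. The method of finitary sheaves is that of Bhatt--Mathew, \cite{BhattMathew}, and of Scholze's Berkovich motives, \cite{Berk}, whose introduction mentions the description of \'etale complexes in Theorem~\ref{thm:criterion}. The reduction to Huber's theorem, the use of Zariski--Riemann spaces, and the bound for the automorphism group of a point follow \cite[Lemmas 16.3 and 19.4, Proposition 21.16]{ECoD}. Further credits are given in the text.

\section{Perfectoid spaces}

In this section, we list what we need about affinoids, and approximate them by spaces of finite type. An affinoid with a pseudouniformizer $\varpi$ lives over the perfectoid field $\mathbb F_p(\!(\varpi^{1/p^\infty})\!)$, so the results of \cite{Perfectoid} apply.

A \emph{geometric point} is an affinoid $\Spa(C,C^+)$, where $C$ is an algebraically closed field and $C^+$ is an open and bounded valuation subring. Its points form a chain, its nonempty quasicompact opens are geometric points, and its \'etale covers split. We use the following facts.

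\begin{itemize}
\item[(A)] (\cite[Sections 1.1, 2.5]{Huber}, \cite[Sections 2, 6, 7]{Perfectoid}.) Maps of affinoids are spectral and generalizing. Fibre products exist, and $|T\times_S S'|\to |T|\times_{|S|}|S'|$ is surjective. A cofiltered system $\Spa(R_i,R_i^+)$ has a limit $\Spa(R,R^+)$, where $R^+$ is the $\varpi$-adic completion of $\varinjlim R_i^+$; this is also a limit of topological spaces. The limit of the affinoid \'etale neighborhoods of a geometric point $t\to T$ is a geometric point onto which $t$ surjects, the \emph{strict localization}.
\item[(B)] (\cite[Proposition 7.13]{Perfectoid}.) The presheaves $\OO$ and $\OO^+$ are \'etale sheaves, and $H^i(T_\et,\OO^+)$ is almost zero for $T$ affinoid and $i>0$.
\item[(C)] (\cite[Theorem 7.17, Corollary 7.18]{Perfectoid}.) Let an affinoid $T$ map to a cofiltered system of noetherian affinoid adic spaces $U_i$ over a perfectoid field. Assume $T\sim\varprojlim U_i$, meaning that $|T|=\varprojlim|U_i|$ and that at each point the residue fields of the $U_i$ have dense union in that of $T$. Then the \'etale topos of $T$ is the limit of those of the $U_i$. In particular, every sheaf of modules on $T_\et$ is a filtered colimit of sheaves $\mathcal F$ pulled back from some $U_i$, and for these $H^\ast(T_\et,\mathcal F)=\varinjlim_j H^\ast(U_{j,\et},\mathcal F)$.
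\item[(D)] (\cite[Theorem 4.1.1 (c)]{Huber}.) Let $s'\to s$ be a surjection of geometric points, $U$ an affinoid adic space of finite type over $s$, and $\mathcal F$ a sheaf of $\mathbb Z/n$-modules on $U_\et$. Then $H^\ast(U_\et,\mathcal F)=H^\ast((U\times_s s')_\et,\mathcal F)$.
\end{itemize}

We also use three facts about spectral spaces. The image of a closed set under a spectral map is pro-constructible, so its closure consists of the specializations of its points, \cite[Tag 0903]{Stacks}. The conclusions of (C) hold for cofiltered limits of spectral spaces along spectral maps, cf.~\cite[Tag 0A37]{Stacks}. Finally, abelian sheaves on a spectral space of dimension $\leq d$ have no cohomology in degrees $>d$, by a theorem of Scheiderer, \cite[Corollary 4.6]{Scheiderer}.

Let $T=\Spa(R,R^+)$ be an affinoid over $b=\Spa(L,L^+)$, where $L$ is a perfectoid field. For a finite set $I\subset R^+$ and a finite set $J\subset L[X_a: a\in I]$ of polynomials whose values at $X_a=a$ lie in $R^+$, put
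\[
U_{I,J}=\{|P|\leq 1\text{ for all }P\in J\}\subset\mathbb B^I_b\ .
\]
These spaces form a cofiltered system receiving maps from $T$. The completed perfection $U_{I,J}^\perf$ is an affinoid with the same underlying space as $U_{I,J}$.

\begin{lemma}\label{lem:approx} One has $T=\varprojlim U_{I,J}^\perf$ and $T\sim\varprojlim U_{I,J}$. If $b$ is a geometric point and $T\to b$ is surjective, then each $U_{I,J}^\perf\to b$ has a section.
\end{lemma}

\begin{proof} A compatible family of maps from an affinoid $W$ over $b$ is an $L$-algebra map $L[X_a: a\in R^+]\to\OO(W)$ that carries the preimage of $R^+$ into $\OO^+(W)$. It kills the kernel of the surjection onto $R$, because $\OO^+(W)$ contains no nonzero $L$-vector space. Hence it is the same as a map $W\to T$. This proves the first claim. The second follows from (A), as each element of $R$ comes from some $U_{I,J}$.

For the last claim, a point of $T$ over the closed point of $b$ gives an extension of the valued field $(L,L^+)$ in which the finitely many inequalities $|X_a|\leq 1$, $|P|\leq 1$ have a solution. By Robinson's theorem, \cite{Robinson}, an algebraically closed and nontrivially valued field is existentially closed in every valued extension. So there is a solution in $L$.
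\end{proof}

\begin{proposition}\label{prop:etalecohom} Let $\mathcal F$ be an abelian sheaf on $S_\et$, for an affinoid $S$.
\begin{enumerate}
\item The functor $T\mapsto R\Gamma(T_\et,\mathcal F|_T)$ takes cofiltered limits of affinoids over $S$ to colimits.
\item If $n\mathcal F=0$, $S$ lives over $s$, and $s'\to s$ is a surjection of geometric points, then $R\Gamma(S_\et,\mathcal F)=R\Gamma((S\times_s s')_\et,\mathcal F)$.
\end{enumerate}
\end{proposition}

\begin{proof} Approximate $S$ by spaces $U_{I,J}$, taking $b=s$ in (ii). Cohomology of affinoids commutes with filtered colimits, so by (C) we may assume that $\mathcal F$ comes from some $U_{I,J}$. As $S\times_s s'\sim\varprojlim U_{I,J}\times_s s'$, part (ii) follows from (C) and (D).

For (i), let $T=\varprojlim T_i$. The approximation is functorial, so the spaces $U^{(i)}_{I,J}$ attached to all the $T_i$ form one cofiltered system. The limit of their perfections is $T$, and their functions are dense in $\OO(T)$, so $T\sim\varprojlim U^{(i)}_{I,J}$. By (C), both $H^\ast(T_\et,\mathcal F)$ and $\varinjlim_i H^\ast(T_{i,\et},\mathcal F)$ are the colimit of the cohomology groups of all $U^{(i)}_{I,J}$.
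\end{proof}

\section{Finitary sheaves}

In this section, $X$ is an affinoid or a small v-stack.

\begin{definition} A finitary complex on $X$ is a contravariant functor from affinoids over $X$ to $D^{\geq m}(\mathbb Z)$, for some $m$, that satisfies descent for \'etale covers and takes cofiltered limits to colimits.
\end{definition}

Totalizations commute with filtered colimits in $D^{\geq m}(\mathbb Z)$. Hence fibres, filtered colimits and totalizations of finitary complexes with a common $m$, formed objectwise, are finitary.

\begin{lemma}\label{lem:stalks} A finitary complex $K$ that vanishes on all geometric points is zero.
\end{lemma}

\begin{proof} Otherwise, let $i$ be minimal such that the presheaf $T\mapsto H^i(K(T))$ is nonzero. By minimality, it is an \'etale sheaf. A section over $T$ vanishes on every strict localization, hence on an \'etale neighborhood of every point, hence is zero.
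\end{proof}

\begin{theorem}\label{thm:finitarydescent} Every finitary complex $K$ satisfies v-descent.
\end{theorem}

The idea of writing a cover as a limit of split covers is from \cite[Proposition 14.7]{ECoD}. Zavyalov, \cite[Section 6.4]{Zavyalov}, proves a similar criterion assuming quasi-pro-\'etale descent.

\begin{proof} Let $T\to S$ be a surjection of affinoids over $X$, with \v Cech nerve $T_\bullet$. As a functor of $S'\to S$, the fibre of
\[
K(S')\to\Tot K(T_\bullet\times_S S')
\]
is a finitary complex on $S$. By Lemma~\ref{lem:stalks}, we may assume that $S$ is a geometric point. By Lemma~\ref{lem:approx}, $T$ is then a cofiltered limit of affinoids $T_i\to S$ with sections, and so $\Tot K(T_\bullet)=\varinjlim_i\Tot K(T_{i,\bullet})=K(S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vdescent}] Fix a pseudouniformizer $\varpi$ on $S$. On affinoids over $S$, the topologically nilpotent elements are $\OO^{\circ\circ}=\bigcup_r\varpi^{1/p^r}\OO^+$. By (B), the augmented \v Cech complex of $\OO^+$ for an \'etale cover by affinoids is almost exact. Hence that of $\OO^{\circ\circ}$ is exact, and so is that of $T\mapsto\OO^{\circ\circ}(T)/\varpi^m$. By (A), the latter functor is thus a finitary complex, and by Theorem~\ref{thm:finitarydescent} its \v Cech complex is exact for every v-cover of affinoids. In the limit over $m$, the same holds for $\OO^{\circ\circ}$, and then for $\OO=\OO^{\circ\circ}[1/\varpi]$. So both are v-sheaves without higher cohomology on affinoids. Now $\OO^+\subset\OO$ is a subsheaf, being defined by a pointwise condition, and $\OO^+/\OO^{\circ\circ}$ is killed by all $\varpi^{1/p^r}$. This gives the claims about cohomology.

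A surjection $T\to S$ of affinoids is a quotient map: a subset with closed preimage is pro-constructible, and it is stable under specialization because $T\to S$ is generalizing. Thus a map from $T$ to a perfectoid space $Z$ whose two pullbacks to $T\times_S T$ agree descends to a continuous map $|S|\to|Z|$. Localizing on $S$, we may assume that $Z$ is affinoid. Then the map descends uniquely, as $\OO$ and $\OO^+$ are sheaves.
\end{proof}

\section{Four functors}

In this section, we prove part (i) of Theorem~\ref{thm:main} and base change for qcqs maps. We begin with some generalities on the v-site.

For $A\in D(X_v,\Lambda)$ and a v-stack $T$ over $X$, we write $A(T)=R\Gamma(T,A)$. Given $f: Y\to X$ and $S\to X$, we write $Y_S=Y\times_X S$. The functor $f^\ast$ is restriction, so it commutes with tensor products. Its right adjoint is given by $(f_{v\ast}A)(S)=A(Y_S)$, so it commutes with every base change. For an open immersion $j$, the left adjoint $j_!$ of $j^\ast$ is exact, commutes with base change, and satisfies $j_!(A\dotimes j^\ast B)=j_!A\dotimes B$. The map $f$ is qcqs if and only if $Y_S$ has a hypercover by affinoids for every affinoid $S\to X$; this condition is v-local on $X$.

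A sequential limit of v-covers of affinoids is a v-cover, so the topos of $X_v$ is replete. Hence countable products are exact and $D(X_v,\Lambda)$ is left-complete, \cite[Propositions 3.1.9, 3.3.3]{BhattScholze}. In particular, $A=\varprojlim_m\tau^{\geq -m}A$ for all $A$.

\begin{proposition}\label{prop:comparison} Let $S$ be an affinoid, $\nu: S_v\to S_\et$ the projection, and $\mathcal F$ a sheaf of $\Lambda$-modules on $S_\et$. Then $R\Gamma(T_v,\nu^\ast\mathcal F)=R\Gamma(T_\et,\mathcal F|_T)$ for all affinoids $T\to S$.
\end{proposition}

\begin{proof} By Proposition~\ref{prop:etalecohom}~(i) and Theorem~\ref{thm:finitarydescent}, the right-hand side satisfies v-descent, so it is an object of $D^{\geq 0}(S_v,\Lambda)$. Its higher cohomology presheaves vanish \'etale locally, and the one in degree $0$ sheafifies to $\nu^\ast\mathcal F$.
\end{proof}

\begin{corollary}\label{cor:formal} The categories $D_\et(X,\Lambda)$ are presentable, and are stable under colimits, truncations, tensor products, pullbacks and extensions by zero. For a geometric point $s\to X$, the stalk functor $A\mapsto A(s)$ on $D_\et(X,\Lambda)$ is t-exact and commutes with colimits and tensor products. The stalks are jointly conservative.
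\end{corollary}

\begin{proof} By the proposition, $\nu^\ast$ is fully faithful on $D^+(S_\et,\Lambda)$, so its image is $D^+_\et(S,\Lambda)$. By left-completeness, $D_\et(S,\Lambda)=\varprojlim_m D^{\geq -m}(S_\et,\Lambda)$. This is presentable, and hence so is $D_\et(X,\Lambda)=\varprojlim_{S\to X}D_\et(S,\Lambda)$.

The functor $\nu^\ast$ is exact, and commutes with direct sums, tensor products, and extension by zero from affinoid opens; other opens follow by taking colimits. On $D^+(S_\et,\Lambda)$, evaluation at $s$ is the usual stalk. The resulting statements extend to unbounded complexes, because $A(s)=\varprojlim_m(\tau^{\geq -m}A)(s)$, and because each cohomology sheaf of $A\dotimes B$ is a filtered colimit of cohomology sheaves of tensor products of bounded truncations.
\end{proof}

We say that $A\in D_\et(X,\Lambda)$ is \emph{supported on} an open substack $j: U\to X$ if $j_!j^\ast A=A$. Equivalently, $A(s)=0$ whenever $s\to X$ does not factor through $U$.

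\begin{theorem}\label{thm:criterion} A complex $A\in D^+(X_v,\Lambda)$ is \'etale if and only if it is finitary and $A(s)\to A(s')$ is an isomorphism for every surjection $s'\to s$ of geometric points over $X$.
\end{theorem}

\begin{proof} The conditions are necessary by Propositions~\ref{prop:etalecohom} and~\ref{prop:comparison}. For the converse, we may assume that $X$ is affinoid. The fibre of $\nu^\ast R\nu_\ast A\to A$ satisfies both conditions, and it vanishes on affinoids \'etale over $X$ by Proposition~\ref{prop:comparison}. By the first condition it vanishes on strict localizations, and by the second on all geometric points. So it is zero by Lemma~\ref{lem:stalks}.
\end{proof}

\begin{corollary}\label{cor:qcqs} If $f: Y\to X$ is qcqs, then $f_{v\ast}$ preserves finitary complexes, and carries $D^+_\et(Y,\Lambda)$ into $D^+_\et(X,\Lambda)$.
\end{corollary}

\begin{proof} We may assume that $X$ is affinoid. Choose a hypercover $T_\bullet\to Y$ by affinoids. Then $(f_{v\ast}A)(S)=\Tot A(T_\bullet\times_X S)$. If $A$ is finitary, then each term is finitary in $S$. If $A$ is \'etale, then each term also satisfies the second condition of Theorem~\ref{thm:criterion}, by Proposition~\ref{prop:etalecohom}~(ii).
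\end{proof}

\begin{corollary}\label{cor:vlocal} A complex that becomes \'etale on a v-cover is \'etale.
\end{corollary}

\begin{proof} It suffices to treat a sheaf $\mathcal F$ and a surjection of affinoids, with \v Cech nerve $f_\bullet: T_\bullet\to S$. Then $\mathcal F=\Tot f_{\bullet v\ast}f_\bullet^\ast\mathcal F$. The terms are \'etale by Corollary~\ref{cor:qcqs}, and the conditions of Theorem~\ref{thm:criterion} pass to the totalization.
\end{proof}

\begin{remark}\label{rem:samecategory} Thus, given a cover of $X$ by affinoids $S_i$, a complex is \'etale if and only if its restrictions lie in the left-completions of the $D(S_{i,\et},\Lambda)$. This is the condition in \cite[Definition 1.7]{ECoD}.
\end{remark}

By Corollary~\ref{cor:formal} and the adjoint functor theorem, \cite[Corollary 5.5.2.9]{HTT}, the functors $-\dotimes A$ and $f^\ast$ on \'etale complexes have right adjoints $R\sHom(A,-)$ and $Rf_\ast$. The second formula of Theorem~\ref{thm:main}~(i) follows from the first by passing to right adjoints, so part (i) is proved. Moreover, $Rf_\ast M=f_{v\ast}M$ whenever the latter is \'etale. As $f_{v\ast}$ commutes with base change, Corollary~\ref{cor:qcqs} gives the first formula of part (iii).

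\section{Canonical compactifications}

In this section, we define the canonical compactification of an arbitrary small v-stack. The construction is due to Huber, \cite[Theorem 5.1.5]{Huber}, for adic spaces, and the formula below is that of \cite[Proposition 18.6]{ECoD} for separated maps. Applying it to all stacks is close in spirit to the passage to arc-stacks in \cite{Berk}.

For an affinoid $T=\Spa(R,R^+)$, put $T^\circ=\Spa(R,R^\circ)$ and $\ol T=\Spa(R,R')$, where $R'$ is the integral closure of $\mathbb F_p+R^{\circ\circ}$. For affinoids $W$, one has $\Hom(W,\ol T)=\Hom(W^\circ,T)$, as both are the set of continuous homomorphisms $R\to\OO(W)$. So $T\mapsto\ol T$ commutes with limits of affinoids, and the following definition extends it.

\begin{definition} For a small v-stack $Y$, let $\ol Y$ be the stackification of $W\mapsto Y(W^\circ)$, with the map $Y\to\ol Y$ induced by $W^\circ\to W$. The canonical compactification of $f: Y\to X$ is the factorization
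\[
Y\xrightarrow{j_f}\ol Y^{/X}:=\ol Y\times_{\ol X}X\xrightarrow{\pi_f}X\ .
\]
We call $f$ complete if $j_f$ is an isomorphism.
\end{definition}

\begin{proposition}\label{prop:bar} The functor $Y\mapsto\ol Y$ preserves finite limits, covers, disjoint unions, hypercovers and qcqs maps. For every map $f$, all base changes of $\ol f$ are complete.
\end{proposition}

\begin{proof} Finite limits are preserved by stackification. In particular, canonical compactifications commute with base change, and completeness is stable under base change.

Let $T\to S$ be a surjection of affinoids. A point of $\ol S$ is a rank $1$ point $x$ of $S$ together with a valuation ring of the residue field of $\OO_{K(x)}$. The point $x$ lifts to a rank $1$ point of $T$, and valuations extend along field extensions. So $\ol T\to\ol S$ is surjective. Now let $\{Y_i\to Y\}$ be any cover, and let $W^\circ\to Y$ be given. Choose a cover of $W^\circ$ by affinoids $T_k$, each lifting to some $Y_i$. Then the $\ol{T_k}\times_{\ol W}W$ cover $W$ and lift to the $\ol{Y_i}$. Thus covers are preserved. Together with finite limits and $\ol\emptyset=\emptyset$, this gives disjoint unions and hypercovers.

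If $f: Y\to X$ is qcqs, then $\ol X$ is covered by the $\ol S$ for affinoids $S\to X$, and $\ol Y\times_{\ol X}\ol S=\ol{Y_S}$ has a hypercover by affinoids. So $\ol f$ is qcqs. Finally, the canonical map from $\ol Y$ to $\ol{\ol Y}$ is an isomorphism for affinoid $Y$, and hence for all $Y$ by taking a hypercover. So $\ol f$ is always complete.
\end{proof}

We recall the relevant definitions from \cite[Sections 10, 18, 22]{ECoD}. A qcqs perfectoid space is totally disconnected if its open covers split. A map $f: Y\to X$ is \emph{separated} if over every such space, its diagonal becomes a monomorphism of perfectoid spaces that is topologically a closed embedding. It is \emph{partially proper} if it is separated and, for every affinoid $T\to X$, every lift $T^\circ\to Y$ extends to a lift $T\to Y$. It is \emph{compactifiable} if it is an open immersion followed by a partially proper map.

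\begin{proposition}\label{prop:compactifiable} If $f: Y\to X$ is compactifiable, then $f$ is quasiseparated and $j_f$ is an open immersion.
\end{proposition}

\begin{proof} Assume first that $f$ is partially proper. Every affinoid has a totally disconnected v-cover: form the fibre product of all its finite rational covers, repeat this countably often, and pass to the limit. So the diagonal of $f$ is a quasicompact monomorphism. If two lifts $T\to Y$ agree on $T^\circ$, their equalizer is v-locally closed and contains all rank $1$ points. It is thus a monomorphism and a v-cover, so the lifts agree. Therefore $Y(T)=Y(T^\circ)\times_{X(T^\circ)}X(T)$, and stackifying shows that $f$ is complete.

In general, $Y$ is open in some partially proper $P\to X$, so $f$ is quasiseparated. The map $\ol Y^{/X}\to\ol P^{/X}=P$ is a monomorphism, so $j_f$ is a base change of $Y\to P$.
\end{proof}

The next two sections rest on the following observation.

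\begin{lemma}\label{lem:sharp} Let $Y$ be a small v-stack over an affinoid $S$, and let $A\in D^+_\et(\ol Y^{/S},\Lambda)$. There is a finitary complex $A^\sharp$ on $Y$ such that
\[
A^\sharp(T)=A(\ol T^{/S})
\]
for every small v-stack $T$ over $Y$.
\end{lemma}

\begin{proof} By Proposition~\ref{prop:bar}, the right-hand side takes disjoint unions and hypercovers to limits, so it defines an object of $D^+(Y_v,\Lambda)$. The functor $T\mapsto\ol T\times_{\ol S}S$ preserves affinoids and their cofiltered limits, and $A$ is finitary.
\end{proof}

\section{Proper base change}

As in \cite[Theorem 19.2]{ECoD}, proper base change is a statement about supports.

\begin{theorem}\label{thm:pbc} Let $f: Y\to X$ be complete and qcqs, and let $U\subset X$ be open. If $A\in D^+_\et(Y,\Lambda)$ is supported on $f^{-1}(U)$, then $f_{v\ast}A$ is supported on $U$.
\end{theorem}

\begin{proof} As $f_{v\ast}A$ is \'etale, we may assume that $X=s$ is a geometric point whose closed point is not in $U$, and we must show that $A(Y)=0$. By completeness $Y=\ol Y^{/s}$, so $A(Y)=A^\sharp(Y)$. For a geometric point $t\to Y$, the stalks of $A$ vanish on the closed fibre of $\ol t^{/s}$, so $A^\sharp(t)=0$ by the next lemma. Thus $A^\sharp=0$ by Lemma~\ref{lem:stalks}.
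\end{proof}

The next lemma is a variant of \cite[Lemma 19.4]{ECoD}; the method goes back to Huber, \cite{HuberZR}.

\begin{lemma}\label{lem:ZR} Let $t=\Spa(C',C'^+)\to s=\Spa(C,C^+)$ be a map of geometric points, and let $k\subset k'$ be the residue fields of $\OO_C\subset\OO_{C'}$. Put $Z=\ol t^{/s}$, and let $Z_0\subset|Z|$ be the fibre over the closed point of $s$.
\begin{enumerate}
\item One has $\dim Z_0\leq\trdeg(k'/k)$.
\item For every sheaf $\mathcal F$ of $\Lambda$-modules on $Z_\et$, there is a sheaf $\mathcal G$ on $|Z|$ with the same stalks, such that $H^\ast(Z,\mathcal F)=H^\ast(Z_0,\mathcal G)$.
\end{enumerate}
\end{lemma}

\begin{proof} Let $k^+\subset k$ be the image of $C^+$. Then $|Z|$ is the space of valuation rings $W$ of $k'$ containing $k^+$, with the topology generated by the sets $\{W\ni a\}$ for $a\in k'$. The subset $Z_0$ is given by $W\cap k=k^+$.

Let $W_0\subsetneq\ldots\subsetneq W_m$ be a chain in $Z_0$. The convex subgroup of the value group of $W_0$ that corresponds to $W_m$ has rank at least $m$, and meets the value group of $k^+$ trivially. So $m\leq\trdeg(k'/k)$ by Abhyankar's inequality, \cite[VI.10.3, Corollary 1]{Bourbaki}. This proves (i).

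The localizations of $Z$ at its points are geometric points. So the direct image $\mathcal G$ of $\mathcal F$ on $|Z|$ has the same stalks as $\mathcal F$, the higher direct images vanish, and $H^\ast(Z,\mathcal F)=H^\ast(|Z|,\mathcal G)$. It remains to see that $H^\ast(|Z|,\mathcal G)=H^\ast(Z_0,\mathcal G)$ for every torsion sheaf $\mathcal G$.

A finite set $I\subset k'$ defines a $k'$-point of $(\mathbb P^1_{k^+})^I$. Let $P_I$ be the normalization in $k'$ of its closure. Taking centres gives a homeomorphism $|Z|\to\varprojlim_I|P_I|$. Indeed, the inverse sends a compatible family of points to the union of their local rings, which contains $a$ or $a^{-1}$ for each $a\in k'^\times$; and $\{W\ni a\}$ is the preimage of a standard chart. By passage to the limit, it suffices to show that a torsion sheaf on $|P_I|$ has the same cohomology on $|P_I|$ and on the closed fibre. The local rings of $P_I$ are normal with algebraically closed fraction field, so they and their quotients are strictly henselian. Hence both groups can be computed as \'etale cohomology. Now $P_I$ is integral over a proper scheme over the strictly henselian ring $k^+$, so the claim is proper base change for schemes, \cite[Tag 095T]{Stacks}.
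\end{proof}

To pass to unbounded complexes, we need a finiteness condition.

\begin{definition} A map $f: Y\to X$ is bounded if it is qcqs and there is an integer $N$ such that $H^i(Y_s,\mathcal F)=0$ for all $i>N$, all geometric points $s\to X$, and all \'etale sheaves $\mathcal F$ of $\Lambda$-modules on $Y_s$.
\end{definition}

By Corollary~\ref{cor:qcqs}, one may check this after replacing $s$ by a geometric point surjecting onto it. Looking at stalks, one sees that $f_{v\ast}$ then has amplitude $\leq N$ on $D^+_\et(Y,\Lambda)$. Thus bounded maps are stable under composition, as well as under base change.

\begin{corollary}\label{cor:bounded} Let $f: Y\to X$ be complete and bounded. Then $f_{v\ast}$ restricts to a colimit-preserving functor $D_\et(Y,\Lambda)\to D_\et(X,\Lambda)$, and Theorem~\ref{thm:pbc} holds for unbounded $A$. Moreover, for all \'etale $A$ and $B$, the map
\[
f_{v\ast}A\dotimes B\to f_{v\ast}(A\dotimes f^\ast B)
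\]
is an isomorphism.
\end{corollary}

\begin{proof} The fibre of $f_{v\ast}A\to f_{v\ast}\tau^{\geq -m}A$ is a sequential limit of complexes in degrees $<N-m$, so it lies in degrees $\leq N-m$. Thus each cohomology sheaf of $f_{v\ast}A$ can be computed from $\tau^{\geq -m}A$, with $m$ independent of $A$. This reduces the first claims to uniformly bounded below complexes. There, they follow from Corollary~\ref{cor:qcqs} and Theorem~\ref{thm:pbc}, and from the fact that direct sums commute with the totalization in the proof of Corollary~\ref{cor:qcqs}.

For the last claim, we may assume that $X=s$ is a geometric point and compare stalks at $s$. If $B$ is constant, the claim follows from the case $B=\Lambda$ by taking colimits. If $B(s)=0$, both stalks vanish by Theorem~\ref{thm:pbc}, applied to the complement of the closed point. Any $B$ receives a map from the constant complex with value $B(s)$, whose cone is of the second kind.
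\end{proof}

\section{Cohomological dimension}

In this section, we bound the cohomological dimension of canonical compactifications. We first recall the hypotheses, from \cite[Sections 11, 21]{ECoD}.

A point of a v-sheaf $V$ is a map from a geometric point, where two maps are identified if they agree on a geometric point surjecting onto both. An open subsheaf of $V$ is a choice of an open subset in each affinoid over $V$, compatible with pullback. The open subsheaves define the topology on the set of points $|V|$; as v-covers are quotient maps, this is the quotient topology from any cover. One calls $V$ \emph{spatial} if it is qcqs and its quasicompact open subsheaves form a basis.

Let $V$ be a spatial diamond over a geometric point $\Spa(C,\OO_C)$. It has $\dimtrg\leq d$ if each point is in the image of a quasi-pro-\'etale map from a geometric point $t=\Spa(C',C'^+)$, such that $C'$ embeds into a complete extension of $C$ with a dense subfield of transcendence degree $\leq d$ over $C$. We call such a map $t\to V$ a \emph{chart}. Of the term quasi-pro-\'etale, we use only one case of its definition: $t\times_V t^\circ$ is a perfectoid space that is locally a cofiltered limit of affinoids \'etale over $t^\circ$. If $k\subset k'$ are the residue fields and $\Gamma\subset\Gamma'$ the real value groups of $C\subset C'$, then Abhyankar's inequality gives
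\begin{equation}\label{eq:abhyankar}
\trdeg(k'/k)+\dim_{\mathbb Q}\Gamma'/\Gamma\leq d\ .
\end{equation}

\begin{theorem}\label{thm:cd} Let $s$ be a geometric point, and let $V$ be a spatial diamond over $s^\circ$ with $\dimtrg\leq d$. Then $H^i(\ol V^{/s},\mathcal F)=0$ for all $i>3d$ and all \'etale sheaves $\mathcal F$ of $\Lambda$-modules on $\ol V^{/s}$.
\end{theorem}

\begin{proof} Let $K=\mathcal F^\sharp$, so that we have to bound $K(V)$. Let $\Sigma$ be the spectral space with the same lattice of quasicompact opens as $V$. Then $U\mapsto K(U)$ is a complex of sheaves on $\Sigma$ with global sections $K(V)$. By Scheiderer's theorem, it suffices to show that $\dim\Sigma\leq d$ and that the stalks lie in degrees $[0,2d]$.

If $T\to V$ is a cover by an affinoid, the lattice of $V$ embeds into that of $T$, so $|T|\to\Sigma$ is surjective. Hence any point of $\Sigma$ comes from some $y\in|V|$. Choose a chart $t\to V$ at $y$, and localize $t$ so that its closed point maps to $y$; this does not change $\eta=t^\circ$. By Lemma~\ref{lem:localization} below, the intersection $V_y$ of all quasicompact opens $U\ni y$ is the image of $t$. In particular, all generalizations of $y$ in $\Sigma$ come from $|t|\subset|\ol t^{/s^\circ}|$. By Lemma~\ref{lem:ZR}~(i) and \eqref{eq:abhyankar}, the chain $|t|$ has at most $d+1$ points. Thus $\dim\Sigma\leq d$.

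Next, we claim that the stalk $\varinjlim_{U\ni y}K(U)$ is $K(V_y)$. For affinoids $T\to V$, consider the map
\[
\varinjlim_{U\ni y}K(T\times_V U)\to K(T\times_V V_y)\ .
\]
Both sides are finitary in $T$ by Corollary~\ref{cor:qcqs}, as $U$ and $V_y$ are qcqs over $V$. If $T$ is a geometric point, the $T\times_V U$ are affinoids with limit $T\times_V V_y$, so the map is an isomorphism. By Lemma~\ref{lem:stalks}, it is always an isomorphism. Totalizing over a hypercover of $V$ gives the claim.

Finally, $\ol\eta=\ol t\to\ol{V_y}$ is a cover. By Lemma~\ref{lem:group} below, its \v Cech nerve is $\ol{\eta\times G^\bullet}$ for a profinite group $G$. Hence $K(V_y)=\Tot K(\eta\times G^\bullet)$. As $K$ is finitary, $H^b(K(\eta\times G^m))$ consists of the locally constant maps $G^m\to H^b(K(\eta))$. We obtain a spectral sequence
\[
H^a_{\mathrm{cont}}(G,H^b(\ol t^{/s},\mathcal F))\Rightarrow H^{a+b}(K(V_y))\ .
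\]
Its terms vanish for $a>d$ by Lemma~\ref{lem:group}, and for $b>d$ by Lemma~\ref{lem:ZR} and Scheiderer's theorem.
\end{proof}

It remains to prove the two lemmas.

\begin{lemma}\label{lem:localization} Let $V$ be a spatial v-sheaf, and let $t\to V$ be a geometric point representing $y\in|V|$. Then the image of $t$ is the intersection of the quasicompact open subsheaves containing $y$.
\end{lemma}

\begin{proof} Every open containing $y$ contains the image of $t$. Conversely, let $y'\in|V|$ lie outside the image of $|t|$, and represent it by $t'\to V$. For an affinoid $T\to V$, let $N_T\subset|T|$ be the set of points that have no generalization over $y'$. As $T\times_V t'$ is covered by an affinoid, the fibre of $|T|$ over $y'$ is the image of a closed set under a spectral map. So $N_T$ is the complement of the closure of this fibre. The open sets $N_T$ are compatible with pullback, since maps of affinoids are generalizing. They define an open subsheaf that contains $y$ but not $y'$. As $V$ is spatial, there is a quasicompact one with the same property.

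Hence, if an affinoid $T$ maps into the intersection, then $|T|$ maps into the image of $|t|$. The map $T\times_V t\to T$ is then surjective on points and has quasicompact source, so it is a v-cover.
\end{proof}

\begin{lemma}\label{lem:group} Let $t\to V$ be a chart and $\eta=t^\circ$. Then $\eta\times_V\eta=\eta\times G$ is the action groupoid of a profinite group $G$, and $\cdim_\ell G\leq d$ for all primes $\ell\neq p$.
\end{lemma}

\begin{proof} Affinoids \'etale over $\eta$ are finite disjoint unions of copies of $\eta$. So the qcqs space $t\times_V\eta$ is locally, and hence globally, of the form $\eta\times G$ for a profinite set $G$. Its projection to $t$ factors through $\eta$, so it equals $\eta\times_V\eta$. Thus $G$ is the set of endomorphisms of $\eta$ over $V$. These are automorphisms, as by symmetry both projections induce isomorphisms on residue fields. The groupoid structure now makes $G$ a profinite group that acts continuously and faithfully on $C'$. It fixes $C$, so it acts by isometries.

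We may replace $G$ by an $\ell$-Sylow subgroup, \cite[I.3.3]{Serre}. Let $I\subset G$ be the kernel of the action on $k'$. Then $G/I$ is the absolute Galois group of the field $k'^G\supset k$, so $\cdim_\ell G/I\leq\trdeg(k'/k)$, \cite[II.4.2]{Serre}. By \eqref{eq:abhyankar}, it suffices to embed $I$ into $\mathbb Z_\ell^r$, where $r=\dim_{\mathbb Q}\Gamma'/\Gamma$.

For $g\in I$ and $x\in C'^\times$, the class of $g(x)/x$ in $k'^\times$ depends only on the class of $|x|$ in $\Gamma'/\Gamma$, and is multiplicative in both variables. This defines a homomorphism
\[
\Gamma'/\Gamma\to\Hom_{\mathrm{cont}}(I,\mu_{\ell^\infty}(k'))\ .
\]
These characters separate the points of $I$. Indeed, suppose that they all vanish on $g$, and put $\delta=g(x)-x$ for some $x\in C'$. If $\delta\neq 0$, then $g^m(x)-x=\sum_{i<m}g^i(\delta)$ differs from $m\delta$ by an element of absolute value less than $|\delta|$. For $m=\ell^e$ it therefore has absolute value $|\delta|$, contradicting $g^{\ell^e}\to 1$. So $g=1$.

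Thus $I$ is abelian, and by Pontryagin duality the displayed map is surjective. The dual of $I$ is then an $\ell$-power torsion quotient of $\mathbb Q^r$, hence a quotient of $(\mathbb Q_\ell/\mathbb Z_\ell)^r$. So $I$ embeds into $\mathbb Z_\ell^r$.
\end{proof}

\begin{corollary}\label{cor:cd} Let $f: Y\to X$ be qcqs. Assume that for some $d$, the fibres of $f$ over all geometric points of the form $\Spa(C,\OO_C)$ are spatial diamonds with $\dimtrg\leq d$. Then every base change of $\ol f$ is complete and bounded.
\end{corollary}

\begin{proof} By Proposition~\ref{prop:bar}, $\ol f$ is complete and qcqs. After replacing a geometric point $s\to\ol X$ by one surjecting onto it, we may assume that it comes from a map $s^\circ\to X$. The fibre of $\ol f$ over $s$ is then $\ol V^{/s}$ for $V=Y\times_X s^\circ$, and Theorem~\ref{thm:cd} applies.
\end{proof}

\section{Proper pushforward}

In this section, we construct $Rf_!$ and finish the proof of Theorem~\ref{thm:main}. Let $f: Y\to X$ be eligible. Besides compactifiability, this means that for every spatial diamond $S\to X$, the pullback $Y_S$ is a diamond covered by spatial opens, and that each quasicompact open $V\subset Y_S$ has finite $\dimtrg$ over $S$. The latter is a bound for $\dimtrg$ of all base changes of $V\to S$. We need only the following consequences.

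\begin{itemize}
\item[(a)] The map $j_f$ is an open immersion.
\item[(b)] For every affinoid $S\to X$, the stack $Y_S$ is a filtered union of qcqs opens, and for each such open $V$, the map $\ol V^{/S}\to S$ is bounded.
\end{itemize}

Indeed, Proposition~\ref{prop:compactifiable} gives (a), and shows that $Y_S$ is quasiseparated. A geometric fibre of $V$ is quasicompact and open in a quasiseparated locally spatial diamond, so it is spatial. Thus (b) follows from Corollary~\ref{cor:cd}.

For any $f$ satisfying (a) and (b), put
\[
f_c=(\pi_f)_{v\ast}\,j_{f!}: D(Y_v,\Lambda)\to D(X_v,\Lambda)\ .
\]
Both factors are adjoints of pullbacks and commute with base change. So the functors $f_c$ for the base changes $Y_S\to S$ form a natural transformation of functors of $S$, cf.~\cite[Corollary 4.7.4.18]{HA}, and maps built from units and counits are natural in $S$.

\begin{lemma}\label{lem:support} Assume that $X=S$ is affinoid, and let $A\in D_\et(Y,\Lambda)$ be supported on a quasicompact open $V\subset Y$. Let $i:\ol V^{/S}\to\ol Y^{/S}$ be the inclusion.
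\begin{enumerate}
\item One has $j_{f!}A=i_{v\ast}i^\ast j_{f!}A$.
\item The complex $f_cA$ is \'etale, and $f_c$ commutes with colimits of \'etale complexes supported on $V$.
\item The map $f_cA\dotimes B\to f_c(A\dotimes f^\ast B)$ is an isomorphism for all $B\in D_\et(S,\Lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof} By Corollary~\ref{cor:cd} with $d=0$, the monomorphism $i$ is complete and bounded. It is an isomorphism over the open substack $V\subset\ol Y^{/S}$, and both sides of (i) are supported on $V$ by Corollary~\ref{cor:bounded}. This proves (i). Hence $f_cA=(\pi_f i)_{v\ast}i^\ast j_{f!}A$, and the rest follows from Corollary~\ref{cor:bounded} for $\pi_f i$ and $i$.
\end{proof}

For an affinoid $S\to X$, let $\mathcal K(S)\subset D_\et(Y_S,\Lambda)$ be the full subcategory of complexes supported on some quasicompact open. These subcategories are stable under pullback in $S$. We extend $f_c$ from them by colimits, as in \cite[Section 22]{ECoD}. Heyer--Mann, \cite{HeyerMann}, have a general theory of such extensions, but the following lemma is all we need.

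\begin{lemma}\label{lem:extension} Let $S\mapsto\mathcal E(S)$ be a contravariant functor from affinoids over $X$ to presentable $\infty$-categories and colimit-preserving functors. Restriction is an equivalence between the spaces of
\begin{enumerate}
\item natural transformations $D_\et(Y_S,\Lambda)\to\mathcal E(S)$ that preserve colimits, and
\item natural transformations $\mathcal K(S)\to\mathcal E(S)$ that preserve colimits of complexes supported on a fixed quasicompact open.
\end{enumerate}
\end{lemma}

\begin{proof} The category $D_\et(Y_S,\Lambda)$ is the limit of the $D_\et(V,\Lambda)$ along restrictions, where $V\subset Y_S$ runs over quasicompact opens. So it is their colimit in presentable $\infty$-categories along the left adjoints, the extensions by zero, \cite[Corollary 5.5.3.4, Theorem 5.5.3.18]{HTT}. The colimit of the same diagram in all $\infty$-categories is the union $\mathcal K(S)$. This proves the analogous claim for fixed $S$ and functors to a fixed target $\mathcal E(S')$. A space of natural transformations is the limit of such spaces of functors over all arrows $S'\to S$, \cite[Proposition 5.1]{GHN}, so the lemma follows.
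\end{proof}

By Lemma~\ref{lem:support}~(ii), this applies to $f_c:\mathcal K(S)\to D_\et(S,\Lambda)$.

\begin{definition} Let $Rf_!: D_\et(Y_S,\Lambda)\to D_\et(S,\Lambda)$ be the colimit-preserving natural transformation that extends $f_c|_{\mathcal K(S)}$. Its limit over all affinoids $S\to X$ is the functor
\[
Rf_!: D_\et(Y,\Lambda)\to D_\et(X,\Lambda)\ .
\]
\end{definition}

\begin{remark} The functor of \cite[Definition 22.18]{ECoD} is also obtained by extending $f_c$ by colimits over each base and gluing along the base change maps. By Lemma~\ref{lem:extension}, it agrees with ours.
\end{remark}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}] The functor $Rf_!$ preserves colimits, so it has a right adjoint $Rf^!$. By construction, $Rf_!A=f_cA$ whenever $A|_{Y_S}\in\mathcal K(S)$ for all $S$. In particular, $Rf_!=R\pi_{f\ast}j_{f!}$ if $f$ is quasicompact.

\emph{Base change.} Given $g: X'\to X$, the natural transformation defining $Rf'_!$ is the restriction of the one defining $Rf_!$ to affinoids over $X'$. So $g^\ast Rf_!\cong Rf'_!\tilde g^\ast$. Exchanging the roles of $f$ and $g$ and passing to right adjoints gives the last formula of part (iii).

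\emph{Projection formula.} Take for $\mathcal E(S)$ the category of colimit-preserving functors $D_\et(X,\Lambda)\to D_\et(S,\Lambda)$. Sending $M\in D_\et(Y_S,\Lambda)$ to
\[
A\mapsto Rf_!M\dotimes A|_S\qquad\text{and to}\qquad A\mapsto Rf_!(M\dotimes A|_{Y_S})
\]
defines two natural transformations as in Lemma~\ref{lem:extension}~(i). They agree on $\mathcal K(S)$ by Lemma~\ref{lem:support}~(iii), so they agree. This is the first formula of part (ii). The other two follow by passing to right adjoints, in the variable $A$ and in the variable $M$ respectively.

\emph{Composition.} Let $g: Z\to Y$ and $f: Y\to X$ be eligible. There is a diagram with cartesian square
\[\xymatrix{
Z\ar[r]^-{j_g} & \ol Z^{/Y}\ar[r]^{j'}\ar[d]_{\pi_g} & \ol Z^{/X}\ar[d]^\rho\\
& Y\ar[r]^-{j_f} & \ol Y^{/X}\ar[r]^-{\pi_f} & X\ .
}\]
In particular, $fg$ satisfies (a). The natural map $j_{f!}(\pi_g)_{v\ast}\to\rho_{v\ast}j'_!$ is an isomorphism over $Y$, and induces a map $f_cg_c\to(fg)_c$ that is compatible with base change in $X$.

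Now let $X=S$ be affinoid. Then $Z$ is quasiseparated and locally spatial. Let $W\subset Z$ be a quasicompact open, and choose a quasicompact open $V\subset Y$ containing $g(W)$. Corollary~\ref{cor:cd} applies to $W\to V$ and to $W\to Y$. So $\ol W^{/S}\to\ol V^{/S}\to S$ is bounded, which gives (b) for $fg$. Moreover, $\rho i$ is complete and bounded, where $i:\ol W^{/S}\to\ol Z^{/S}$ is the inclusion.

Let $A\in D_\et(Z,\Lambda)$ be supported on $W$, and put $A'=j'_!j_{g!}A$. By Lemma~\ref{lem:support}~(i), $\rho_{v\ast}A'=(\rho i)_{v\ast}i^\ast A'$. By Corollary~\ref{cor:bounded}, this complex is \'etale and supported on $V$. Its restriction to $Y$ is $g_cA$. Hence $g_cA$ is supported on $V$, and $j_{f!}g_cA=\rho_{v\ast}A'$. As $W\to Y$ is quasicompact, we also have $Rg_!A=g_cA$. Altogether,
\[
Rf_!Rg_!A=f_cg_cA\cong(fg)_cA=R(fg)_!A\ ,
\]
naturally in $A$ and $S$. By Lemma~\ref{lem:extension} for $fg$, this extends to an isomorphism $Rf_!Rg_!\cong R(fg)_!$.
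\end{proof}

\end{document}
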